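# Ground states of dipolar hard spheres and the instability of tetragonal close packing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have suggested that dipolar hard spheres form, at low temperature, a polarized solid with eleven nearest neighbors, the tetragonal close packing (tcp). The article treats the low temperature limit by exact inequalities, without truncating the interaction. The tcp solid belongs to an infinite-dimensional family of solids made of interlocked chains. In this family a body centered orthorhombic lattice is the unique minimizer at every density, and tcp is not even a local minimizer. At high pressure no structural assumption is needed: in an applied field of moderate strength, the hexagonal close packing polarized along its hexagonal axis is proved to be the unique ground state among all periodic configurations.

## 1. Introduction

Many crystal symmetries have been proposed for polarized solids of dipolar hard spheres (DHS). Sums over chains of spheres favor the body centered tetragonal (bct) lattice [1–3], as does a recent survey of Bravais lattices [4]. Studies of related models and free energy computations add the body centered orthorhombic (bco), face centered cubic (fcc) and hexagonal close packed (hcp) structures [5–7]. It is also known that ideal hcp has a lower energy when polarized along its hexagonal axis [5]. From Monte Carlo data at reduced density $1.26$ and reduced dipole moment $\mu^*=3$, Levesque [8] concluded that tcp [9] is a stable phase.

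At zero temperature, the most complete picture is that of Spiteri and Messina [10]. Their calculations give a clinohexagonal prism phase, which reduces to bco over a wide density window and takes a limiting form near the hcp density.

All these results are numerical. They do not exclude competitors with large cells, stacking faults or defects, although the energy differences at stake are of order $0.1\%$. The aim of this work is to replace such comparisons by proofs.

Section 2 presents the energy bounds. In section 3, the ground state is determined in a family containing bct, bco, tcp and all close packings, and tcp is shown to lose its stability as the temperature tends to zero. In section 4, the high pressure ground state is determined among all periodic configurations. This appears to be the first crystallization theorem for DHS in three dimensions. No simulation is used: the numerical constants are short sums of exponentials and Bessel functions.

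## 2. Energy bounds

The sphere diameter and the dipole moment are set to 1, so the temperature is $T=1/\mu^{*2}$. A configuration is periodic, with any number $N$ of spheres in a cell of any shape and volume $V$. The centers $\mathbf r_i$ satisfy $r_{ij}\ge1$, and the dipoles $\mathbf s_i$ are unit vectors. At pressure $P$ and in a field $H\mathbf n$, with $|\mathbf n|=1$, the enthalpy is

$$\mathcal H=E+PV-H\sum_i\mathbf n\cdot\mathbf s_i .$$

Here $E$ is the Ewald energy with conducting boundary conditions. For a smooth radial screening function with $\chi(0)=1$,

$$E=E_S+\frac{2\pi}V\sum_{\mathbf k\ne0}\chi(k)\Big|\sum_j\hat{\mathbf k}\cdot\mathbf s_je^{i\mathbf k\cdot\mathbf r_j}\Big|^2,\qquad E_S=\frac12\sum_i\sum_{j\ne i}\mathbf s_i\cdot\mathsf T(\mathbf r_{ij})\mathbf s_j-c_\chi\sum_i|\mathbf s_i|^2. \tag{2.1}$$

In $E_S$, $j$ runs over all periodic images. The tensor $\mathsf T$ has Fourier transform $4\pi(1-\chi)\hat{\mathbf k}\hat{\mathbf k}$, and $c_\chi=(12\pi^2)^{-1}\int\chi\,d^3k$. The value of $E$ does not depend on $\chi$.

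**Site bound.** Let $w(k)$ be the form factor of a uniform ball of radius $1/2$. For $\chi=w^2$, Newton's theorem gives $\mathsf T=0$ at $r\ge1$, and $c_\chi=4$. This yields Onsager's representation [11],

$$E=2\pi\int_{\rm cell}|\mathbf m_L|^2-4\sum_i|\mathbf s_i|^2, \tag{2.2}$$

where $\mathbf m_L$ is the zero-mean longitudinal part of the magnetization of the balls.

From now on, $\chi$ is $w^2$ times a smooth cut-off with values in $[0,1]$, equal to 1 near 0 and to 0 for $k\ge6$. Then $\mathsf T$ and its derivatives decay faster than any power. Since $0\le\chi\le w^2$, one has $E\ge E_S\ge-4\sum|\mathbf s_i|^2$ for vectors $\mathbf s_i$ of any length.

Define

$$\mathsf M_i=\frac12\sum_{j\ne i}\mathsf T(\mathbf r_{ij})-c_\chi\mathsf 1,\qquad \boldsymbol\xi_i=\mathbf s_i-\mathbf n .$$

Expand $E_S$ in $\boldsymbol\xi$, bound its quadratic term by $-4\sum|\boldsymbol\xi_i|^2$, and use $\mathbf n\cdot\boldsymbol\xi_i=-|\boldsymbol\xi_i|^2/2$. For $H\ge5/2$ this gives

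$$\mathcal H\ge PV-HN+\sum_i\Phi_i,\qquad \Phi_i=\mathbf s_i\cdot\mathsf M_i\mathbf s_i-\boldsymbol\xi_i\cdot\big(\mathsf M_i+\tfrac{11}4\big)\boldsymbol\xi_i. \tag{2.3}$$

If all $\mathbf s_i=\mathbf n$, (2.3) holds for every $H\ge0$. Changing $\mathsf M_i$ by a matrix of norm $\eta$ changes $\Phi_i$ by at most $5\eta$.

**Chains.** A chain is a row of touching spheres parallel to $z$. The function $\chi k_z^2/k^2$ vanishes for $k_z\in2\pi\mathbb Z$. Hence, for chains polarized along $z$, the $\mathbf k$ sum in (2.1) is zero. By Poisson's formula, $(\mathsf M_i)_{zz}$ is then the bare site energy summed chain by chain, as in [1, 2].

The chain containing $i$ contributes $-2\zeta(3)$. A chain at squared lateral distance $q=r^2$ contributes $g_+(q)/2$ if it is in register and $-g_-(q)/2$ if it is shifted by $1/2$, where

$$G_j^\pm(q):=(-1)^jg_\pm^{(j)}(q)=16\pi^2\sum_{k\ge1}(\pm1)^{k+1}k^2(\pi k/r)^jK_j(2\pi kr). \tag{2.4}$$

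All $G_j^+$ are positive. For $q\ge2.4$, the terms $k\ge2$ change $G_j^\pm$ by less than $0.1\%$ for $j\le2$, and leave it positive for $j\le6$. For $r\ge3.78$ and $j\le4$, $G_j^\pm\le41e^{-2\pi r}$. The sign $\pm$ is omitted when the context fixes it.

**Close packings.** A Barlow packing is any close-packed stacking of triangular layers. Let $\mathbf c$ be the stacking axis. The nonzero reciprocal vectors $\mathbf Q$ of a layer have $Q>7$, and the wavenumber of the stack also exceeds 7. Poisson's formula therefore gives $\operatorname{tr}\mathsf M_i=-2\pi\sqrt2$, and the $\mathbf k$ sum in (2.1) vanishes for uniform polarization. By threefold symmetry,

$$\mathsf M_i=e_{\rm fcc}\mathsf 1-\kappa_i\big(\tfrac32\mathbf c\mathbf c-\tfrac12\mathsf 1\big),\qquad e_{\rm fcc}=-\tfrac{2\pi\sqrt2}3=-2.96192,$$

with $\kappa_i=0$ for fcc.

If the $l$-th layer from site $i$ is aligned with the layer of $i$, rather than shifted by the hole vector $\mathbf b$, then $\mathbf c\cdot\mathsf M_i\mathbf c$ is lower by

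$$J_l=\frac{2\pi}{\sqrt3}\sum_{\mathbf Q}Q\,e^{-Q|l|\sqrt{2/3}}(1-\cos\mathbf Q\cdot\mathbf b).$$

These numbers are positive and decrease with $|l|$, with $J_2=1.695\times10^{-3}$ and $J_3=4.5\times10^{-6}$. Thus

$$\kappa_i=\sum_{l\text{ aligned}}J_l-\sum_{l\in3\mathbb Z\setminus0}J_l .$$

Consecutive layers are never aligned, so $-10^{-5}<\kappa_i\le\kappa_{\rm hcp}=0.00338$.

Call a site *faulted* if the layers $l=\pm2$ are not both aligned with its own. Equivalently, it has fewer than two centers at distance $\sqrt{8/3}$. For such a site, $\kappa_i\le\kappa_{\rm hcp}-(J_2-J_3)$.

All eigenvalues of $\mathsf M_i$ are below $-11/4$. Hence, in any Barlow packing and for any dipole direction,

$$\Phi_i\ge e_{\rm hcp}:=e_{\rm fcc}-\kappa_{\rm hcp}=-2.96530,\qquad \Phi_i\ge e_{\rm hcp}+0.0016\ \text{ if $i$ is faulted}. \tag{2.5}$$

Equality in the first bound requires $\mathbf s_i=\mathbf n=\pm\mathbf c$.

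## 3. Symmetry of interlocked chain solids

Two chains are *interlocked* if each sphere of one touches two spheres of the other. They are then shifted by $1/2$ and lie at the smallest possible lateral distance, $a=\sqrt3/2$. An *interlocked solid* is a periodic packing of parallel chains, each interlocked with at least four others.

Project such a solid along $z$ and join the interlocked chains. The edges do not cross, and the shifts make all cycles even. On the periodic torus, Euler's formula then allows at most two edges per vertex, with equality only if all faces are quadrilaterals. The projection is therefore a rhombus tiling with four tiles at each vertex.

Its vertices can be labeled by $\mathbb Z^2$, chain $(i,j)$ having height $(i+j)/2$. The edges of tile $(i,j)$ are

$$\mathbf u_i=a(\cos\alpha_i,\sin\alpha_i),\qquad \mathbf v_j=a(\sin\beta_j,\cos\beta_j).$$

Put $t_{ij}=2\mathbf u_i\cdot\mathbf v_j=\frac32\sin(\alpha_i+\beta_j)$. The tile has squared diagonals $\frac32\pm t_{ij}$ and area $A(t_{ij})$, where $A(t)=\frac12\sqrt{9/4-t^2}$. The hard core condition is $|t_{ij}|\le\frac12$, that is, $|\alpha_i+\beta_j|\le\theta_0=\arcsin\frac13$. Otherwise the two periodic sequences of angles are arbitrary.

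- Constant angles give the bco lattices, from bct ($t=0$) to fcc ($t=\frac12$).
- The choices $\alpha_i=0$, $\beta_j=\pm\theta_0$ give all periodic Barlow packings.
- The choice $\alpha_i=(-1)^i\theta_0/2$, $\beta_j=(-1)^j\theta_0/2$ gives tcp. Half of its tiles are squares and half have $|t|=\frac12$. Its first shells contain $11,2,3,4,4,10$ spheres, as in [8].

Let $S_{mn}=\frac34(m^2+n^2)$ and $f_{mn}(t)=g(S_{mn}+mnt)+g(S_{mn}-mnt)$. Here $g=g_+$ for even $m+n$, and $g=g_-$ for odd $m+n$. The bco energy per sphere is

$$e_0(t)=-2\zeta(3)+2\sum_{m\ge1}(-1)^mg(S_{m0})+\sum_{m,n\ge1}(-1)^{m+n}f_{mn}(t). \tag{3.1}$$

It gives $e_0(0)=-3.05010$, in agreement with [3, 4], and $e_0(\frac12)=e_{\rm fcc}$. It also gives $e_0''(0)=0.5256$ and $e_0'(\frac12)=0.4607$.

Denote averages over a period by $\langle\cdot\rangle$, and set $B_u=\langle|\mathbf u_{i+1}-\mathbf u_i|^2\rangle$ and $B_v=\langle|\mathbf v_{j+1}-\mathbf v_j|^2\rangle$.

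**Theorem 1.** *The energy per sphere of any interlocked solid polarized along its chains satisfies*

$$e\ge\langle e_0(t_{ij})\rangle+10^{-3}(B_u+B_v), \tag{3.2}$$

*and $e_0$ is strictly convex as a function of $A$. Hence bco is the unique minimizer in this family at each density $4/3\le\rho\le\sqrt2$. At fixed pressure the minimizer is bct for $P\le P_1$, bco with $P=-de_0/dA$ for $P_1<P<P_2$, and fcc for $P\ge P_2$, where*

$$P_1=3e_0''(0)\simeq1.577,\qquad P_2=4\sqrt2\,e_0'(\tfrac12)\simeq2.606 .$$

*In a field $H\ge5/2$ along the chains, the minimizers are the same when all dipoles are free to rotate.*

*Proof.* Every pair of chains is a diagonal of an $m\times n$ block of tiles, or joins the ends of a row of edges. The squared diagonals of a block are

$$S_{mn}-D\pm mn\bar t .$$

Here $\bar t$ is the block average of $t_{ij}$, and $D=D_u+D_v$, with $D_u=\sum_{i<i'}|\mathbf u_i-\mathbf u_{i'}|^2$ and $D_v$ defined likewise. The Cauchy–Schwarz inequality gives

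$$\langle D_u\rangle\le c_mB_u,\qquad c_m=m^2(m^2-1)/12 .$$

The $\alpha_i$, and also the $\beta_j$, lie in an interval of length $2\theta_0$. So both squared diagonals are at least

$$q_{mn}=\tfrac23(m^2+n^2)-\tfrac12mn\ge(0.756L)^2,\qquad L=\max(m,n).$$

Each type of block is now compared with its share of $\langle e_0\rangle$. Blocks with $L=1$ give exactly that share.

*Blocks $2\times0$ and $0\times2$.* By convexity, $g_+(3-D)-g_+(3)\ge G_1(3)D$. These blocks give an excess of at least $0.0021(B_u+B_v)$.

*Blocks $2\times1$, $1\times2$ and $2\times2$.* For two adjacent tiles with parameters $t,t'$, the bound on the angles gives

$$D\le\tfrac13,\qquad \tfrac83D\le(t-t')^2\le3D. \tag{3.3}$$

Write the Jensen gap of $f_{mn}$ as

$$\Delta_{mn}(t,t')=\tfrac12[f_{mn}(t)+f_{mn}(t')]-f_{mn}\big(\tfrac{t+t'}2\big)=(t-t')^2\nu_{mn}(t,t').$$

The factor $\nu_{mn}$ is $1/8$ times a symmetric weighted average of $f_{mn}''$ between $t$ and $t'$. Since $f_{mn}''$ is convex, $\nu_{mn}$ is convex in $(t,t')$. With $q_\pm=\frac{15}4\pm|t+t'|$, it also follows from (3.3) that

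$$\Delta_{21}\ge\tfrac43D\,[G_2(q_+)+G_2(q_-)].$$

The ratio $G_2/G_1$ lies in $[1.82,2.35]$ on $[\frac{29}{12},\frac{15}4]$, and in $[1.60,1.93]$ on $[\frac{41}{12},\frac{19}4]$. If its range is $[\omega,\omega']$, integrating $G_1$ gives

$$g_-(q_\pm-D)-g_-(q_\pm)\le\frac{e^{\omega'/3}-1}{\omega\omega'/3}\,DG_2(q_\pm)<\tfrac89DG_2(q_\pm).$$

The effect of $D$ thus uses at most two thirds of $\Delta_{21}$. Each $2\times1$ or $1\times2$ block has an excess of at least $\Delta_{21}/3$.

A $2\times2$ block is repulsive, so $D$ only raises its energy. Its deficit is at most $\frac14\sum f_{22}(t_{ij})-f_{22}(\bar t)$. Averaging first over $i$ and then over $j$ splits this quantity into two parts.

The first part is the mean of the two gaps $\Delta_{22}(t_{1j},t_{2j})$. The second is $\Delta_{22}(\bar t_1,\bar t_2)$, with $\bar t_j=(t_{1j}+t_{2j})/2$. By (3.3),

$$(\bar t_1-\bar t_2)^2\le3D_v\le\tfrac98(t_{i1}-t_{i2})^2 .$$

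By convexity of $\nu_{22}$, the second part is at most $9/8$ times the mean of the two gaps $\Delta_{22}(t_{i1},t_{i2})$.

Since $\sqrt x\,e^xK_2(x)$ decreases, the ratio of corresponding terms of $f_{22}''$ and $f_{21}''$ is at most

$$1.002\times4(r/r')^{5/2}e^{-2\pi(r'-r)},\qquad r^2=\tfrac{15}4-2t,\quad r'^2=6-4t .$$

This is largest at $t=\frac12$, where it is below $0.294$. Hence $\frac98\Delta_{22}\le\frac13\Delta_{21}$, and the three types of blocks together have no deficit.

*Blocks with $L\ge3$.* For odd $m+n$, Jensen's inequality has the favorable sign, and the deficit is at most $DG_1(q_{mn})$ per diagonal. For even $m+n$, the effect of $D$ is favorable. The variance of $t_{ij}$ in the block is at most $3(D_u/m^2+D_v/n^2)$, so the deficit is at most

$$3(n^2D_u+m^2D_v)\,G_2(S_{mn}-mn/2),$$

and it is zero if $mn=0$.

For $L=3,4$, the total coefficient of $B_u$, and likewise of $B_v$, is at most

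$$6G_1(6)+14G_1(\tfrac{17}3)+40G_1(\tfrac{28}3)+52G_1(\tfrac{32}3)+18G_2(6)+162G_2(9)+288G_2(11)+960G_2(16)<8.3\times10^{-4}.$$

The dominant values are $G_1(6)<1.38\times10^{-5}$, $G_1(\frac{17}3)<2.22\times10^{-5}$, $G_2(6)<1.94\times10^{-5}$ and $G_2(9)<3.6\times10^{-7}$. The remaining blocks add at most

$$\sum_{L\ge5}(2L+1)\frac{L^6}4\,41e^{-4.75L}<9\times10^{-5}.$$

Subtracting both amounts from $0.0021$ proves (3.2).

*Convexity.* In the fourth derivative of (3.1), the term $(1,1)$ is at least $2G_4^+(\frac32)>7.2$. The terms $(2,1)$ and $(1,2)$ subtract at most $32[G_4(\frac{11}4)+G_4(\frac{19}4)]<1.6$.

The other odd terms subtract less than $0.1$. Of this, $0.071$ bounds $(3,2)$ and $(2,3)$, and $0.02$ bounds the rest, by the same tail estimate with $2L^8$ in place of $L^6/4$. So $e_0''''>5.5$.

With $y=t^2=9/4-4A^2$, it follows that

$$\frac{d^2e_0}{dy^2}=\frac1{4t^3}\int_0^t\tau e_0'''(\tau)\,d\tau>\frac{5.5}{12},\qquad 0<\frac{de_0}{dy}\le e_0'(\tfrac12)<0.47 .$$

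Since $A^2\ge\frac12$,

$$\frac{d^2e_0}{dA^2}=64A^2\frac{d^2e_0}{dy^2}-8\frac{de_0}{dy}>10 .$$

The volume per sphere is $\langle A\rangle$. The statements on minimizers follow from (3.2) and Jensen's inequality, and $P_1,P_2$ are the end values of $-de_0/dA$.

*Free dipoles.* Each site lies on a mirror plane normal to $z$, so $\hat{\mathbf z}$ is an eigenvector of $\mathsf M_i$. Call its eigenvalue $\epsilon_i$. Repulsive chains beyond the tile diagonals contribute less than $0.01$, whence

$$\epsilon_i\le-2\zeta(3)-2g_-(\tfrac34)+2g_+(1)+0.01<-2.8,$$

because $g_-(\frac34)=0.35554$ and $g_+(1)=0.14552$. In (2.3), $\Phi_i=\epsilon_i-(\epsilon_i+\frac{11}4)|\boldsymbol\xi_i|^2$. This is smallest only at $\boldsymbol\xi_i=0$, where (2.3) is an equality. ∎

The tcp solid can now be compared with the bco lattice of the same density, $\rho=1.3726$. For the comparison at $T>0$, let $\mathcal G_\delta$ be the Gibbs free energy per sphere, for large $N$, restricted to a neighborhood of a given crystal. The neighborhood allows homogeneous strains, sphere displacements and dipole tilts of size at most $\delta$.

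**Theorem 2.** *Let both crystals be polarized along their chains. Fix any $P\ge0$ and any field $H\ge0$ along the chains.*

1. *The enthalpy per sphere of tcp exceeds that of bco by more than $0.005$.*
2. *The tcp solid is not a local minimizer of the enthalpy, even at fixed volume.*
3. *For every small enough $\delta$ there is $T_0>0$ such that $\mathcal G_\delta({\rm tcp})>\mathcal G_\delta({\rm bco})+0.004$ for $T<T_0$.*

*Proof.* (1) By (3.2), $e_{\rm tcp}\ge\frac12[e_0(0)+e_0(\frac12)]=-3.0060$. The bco lattice of equal volume has $t=0.35615$ and $e_0=-3.0115$.

(2) Take $\alpha_i=(-1)^i(\phi+\psi)/2$ and $\beta_j=(-1)^j(\phi-\psi)/2$, with

$$\cos\phi=\cos\theta_0+\eta,\qquad\cos\psi=1-\eta .$$

For small $\eta\ge0$ this is a path of packings which starts at tcp and keeps the volume fixed. The energy is even in $\psi$, so at $\eta=0$ one has $de/d\eta=\partial_\psi^2e-3\partial_\phi e$. The tile diagonals contribute

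$$\tfrac94G_2^+(\tfrac32)-\tfrac3{\sqrt2}[G_1^+(1)-G_1^+(2)]=0.607-1.004<-0.39 .$$

For any other pair, put $k=\lfloor m^2/4\rfloor+\lfloor n^2/4\rfloor$. The first derivatives of its squared distance $q$ are bounded by $b=\frac32mn+\frac12k$, and $|\partial_\psi^2q|\le\frac32k$. Its contribution is therefore at most $(3b+\frac32k)G_1(q)+b^2G_2(q)$ in absolute value. The resulting bounds are:

| Blocks | Squared distances | Total bound |
|---|---|---|
| $2\times0$, $0\times2$ | $2.914$ | $0.018$ |
| $2\times1$, $1\times2$ | $3.164$ and $4.164$ | $0.127$ |
| $2\times2$ | $5.828$ | $0.004$ |
| $L\ge3$ ($4L$ pairs per sphere, $b\le\frac74L^2$, $k\le\frac12L^2$) | $\ge(0.8535L-0.1465)^2$ | $0.09$ |

Thus $de/d\eta<-0.15$.

(3) Displacements and tilts change the magnetization in (2.2) by $O(\sqrt{\delta N})$ in $L^2$ norm, and the energy of each crystal is continuous in the strain. The enthalpy per sphere is therefore within $o(1)$ of its ideal value as $\delta\to0$, uniformly in $N$.

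After a dilation by $\delta/2$, each sphere can move by $\delta/5$ without overlap. The accessible phase space volume thus lies between $(c\delta^5)^N$ and $C^N$, up to subexponential factors. So $\mathcal G_\delta$ equals the ideal enthalpy up to $o(1)+O(T|\ln\delta|)$, and (1) applies. ∎

## 4. Symmetry of the high pressure solid

Chains are no longer assumed. The cell, the positions and the dipoles are all arbitrary.

**Theorem 3.** *There is a finite $P_0$ such that, for all $H\ge5/2$, every periodic configuration satisfies*

$$\mathcal H\ge N\Big(e_{\rm hcp}-H+\frac P{\sqrt2}\Big)+(P-P_0)\Big(V-\frac N{\sqrt2}\Big). \tag{4.1}$$

*For $P>P_0$, the only minimizer of $\mathcal H/N$ is ideal hcp with its hexagonal axis and all its dipoles along $\mathbf n$. The same statements hold for every $H\ge0$ among configurations with all $\mathbf s_i=\mathbf n$.*

The proof charges far interactions to defects and bond stretches, a strategy used for radial potentials by Theil and Flatley [12, 13]. It relies on two results of Hales.

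**(H1)** [14, Theorems 1.5–1.7; 15, Section 3]. Each site of a saturated packing has a score, given by a continuous function on a compact space of local neighborhoods. Up to boundary terms, the sum of the score deficits from the maximum is a positive constant times $V-N/\sqrt2$. The maximum is reached only if the centers within distance $1.255$ of the site form the twelve-point fcc or hcp contact pattern.

**(H2)** [16, Section 1.3]. A packing in which every site has one of these two patterns is a Barlow packing.

*Proof.* Take a large $R$, to be fixed below, and a small $\varepsilon\le R^{-4}$. Call a site *good* if, within distance $R$ of it, the configuration matches some Barlow packing to accuracy $\varepsilon$. Otherwise call it *bad*. A good site is *faulted* if its matching site is. Let $N_b$ and $N_f$ be the numbers of bad and faulted sites per cell.

A Barlow packing is the vertex set of a tiling by regular tetrahedra and octahedra, with eight tetrahedra and six octahedra at each vertex. For a good site $i$, let $\ell_i\ge0$ be the sum of $r_{jk}-1$ over the edges of the fourteen corresponding cells.

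*Excess volume controls defects and stretches.* Saturate the packing by adding $N'$ spheres per cell. Let $N_\eta$ count the sites of the saturated packing which are not within $\eta$ of either contact pattern. By (H1) and compactness,

$$V-N/\sqrt2\ge c_\eta(N'+N_\eta).$$

There exist $\eta$ and $R'$ such that a site is good whenever none of these $N'+N_\eta$ sites lies within distance $R'$. Otherwise, a local limit with $\eta\to0$ and $R'\to\infty$ would contradict (H2). Hence $N_b\le C_R(V-N/\sqrt2)$.

The cells attached to good sites have disjoint interiors, since any two that meet belong to a slightly deformed Barlow tiling. The regular tetrahedron and octahedron are infinitesimally rigid, so their volumes are locally smooth functions of their edge lengths. By symmetry and scaling, all partial derivatives are positive.

Sharing each cell equally among its vertices gives $V\ge(N-N_b)/\sqrt2+c\sum\ell_i$. Together with the bound on $N_b$, and with a larger $C_R$, this gives

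$$N_b+\sum_{i\text{ good}}\ell_i\le C_R\,(V-N/\sqrt2). \tag{4.2}$$

*Comparison of site tensors.* Below, $C$ does not depend on $R$. At every site $\|\mathsf M_i\|\le C$. At a good site, the rapid decay of $\mathsf T$ puts $\mathsf M_i$ within $CR^{-4}$ of the tensor of the matching Barlow site.

Let $d_i$ be the distance from $i$ to the nearest bad or faulted site. If $d_i\ge R$, a sharper estimate holds. For a suitably oriented hcp tensor,

$$\|\mathsf M_i-\mathsf M_{\rm hcp}\|\le Cd_i^{-4}+C\sum_{j\text{ good}}\frac{\ell_j}{(1+r_{ij})^4}. \tag{4.3}$$

To prove it, consider a site $j$ within distance $d_i/2+3$ of $i$. The sites near $j$ are good and not faulted, so the stacking there is hcp. The fourteen cells at $j$ are rigid and joined face to face. An ideal hcp packing $Y_j$ therefore fits their vertices within $C\ell_j$.

Neighboring sites $j,k$ share cells of a common hcp patch, and the cells around one site determine an hcp packing. So $Y_k$ is the image of $Y_j$ under a rigid motion which displaces each point $\mathbf r$ by at most

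$$C(\ell_j+\ell_k)(1+|\mathbf r-\mathbf r_j|).$$

Compose these motions along a path of neighbors following a radius from $i$. For $1\le r\le d_i/2$, the configuration then matches $Y_i$ in the ball of radius $r$, to accuracy

$$\lambda(r)=Cr\sum_{r_{ij}\le r+3}\ell_j,$$

provided $\lambda(r)$ is small.

Split $\mathsf T$ smoothly into shells of unit width, with $C^1$ norms $O(r^{-8})$. The shell at radius $r$ contributes at most $Cr^{-6}\lambda(r)$ to $\mathsf M_i-\mathsf M_{\rm hcp}$. This follows from the matching if $\lambda(r)$ is small, and from counting centers otherwise. The shells beyond $d_i/2$ contribute $O(d_i^{-4})$. Summation gives (4.3).

*Summation over sites.* Insert these estimates and (2.5) into $\Phi_i$:

$$\sum_i\Phi_i\ge Ne_{\rm hcp}+0.0016N_f-CN_b-C\sum_j\ell_j-C\sum_i\max(d_i,R)^{-4}.$$

Assign each site to a nearest bad or faulted site. Since the density is bounded, the last sum is at most $C(N_b+N_f)/R$.

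Now fix $R$ so large that the net coefficient of $N_f$ is at least $10^{-3}$. Equations (2.3) and (4.2) give (4.1), with the additional term $10^{-3}N_f$ on its right-hand side.

Ideal hcp polarized along $\mathbf c=\mathbf n$ has $\mathcal H/N=e_{\rm hcp}-H+P/\sqrt2$. For $P>P_0$, any other minimizer must therefore have $V=N/\sqrt2$ and $N_f=0$. By (4.2), it has no bad site and no stretched edge. All the $Y_j$ then coincide, and the packing is ideal hcp. The equality case of (2.5) gives $\mathbf s_i=\mathbf n=\pm\mathbf c$. ∎

## 5. Conclusion

The tcp structure is an ordered mixture of bct tiles and close-packed tiles. The strict convexity of $e_0(A)$ penalizes every such mixture, and inequality (3.2) then selects bco among all stackings and modulations of interlocked chains. At high pressure, polarized hcp is the exact ground state against all periodic competitors, including those with defects.

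The common tangent between (3.1) and the hcp point lies at $P\simeq2.17$ and touches the bco branch at $\rho\simeq1.38$. The upper end of that branch is thus preempted by hcp. The resulting sequence, bct, bco, hcp, is consistent with the numerical picture of [10].

These results have limits. Theorem 1 concerns interlocked solids only. Theorem 3 gives no numerical value for $P_0$, and it does not cover freely rotating dipoles in fields below $5/2$. The value of $T_0$ in Theorem 2 is not computed, so the simulations of [8] at $T=1/9$ are not contradicted. If tcp is stable there, it is stabilized by thermal effects: at no pressure can the axially polarized tcp crystal be the zero temperature limit of a stable phase.
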